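# Edgeworth's Conjecture in Risk Sharing with Many States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how many agents it takes for the threat of renegotiation to make risk sharing competitive. With $n$ agents and $d$ states, the classical bound on the competitive gap of a core allocation has order $d/n$, and is uninformative once states outnumber agents. We prove a bound of order $(\log d/n)^{1/3}$ when preferences are convex and no agent holds a large share of resources in any state. We determine the worst-case gap up to constant factors for all $n$ and $d$. It vanishes if and only if $\log d=o(n)$. If either hypothesis is dropped, the classical bound is optimal. For full-insurance agreements we also find a necessary and sufficient condition for core convergence that does not involve $d$: expected endowments must obey a law of large numbers uniformly over the set of priors.

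## 1 Introduction

A population of $n$ risk-averse agents signs a contract that divides their income in each of $d$ states of the world. Any group of them may walk away and insure one another instead. Edgeworth (1881) conjectured that, in a large population, this threat pins down the terms of trade: a contract that no group wants to leave, a *core allocation*, must be nearly competitive. How large must the population be when there are many states? *We show that, if no agent is a large part of any market, the number of agents need only be large relative to the logarithm of the number of states, and that nothing less will do.*

There are reasons to expect a much worse answer. Echenique and Pourbabaee (2024) show that, with many states, a random aggregate shock almost never allows an efficient agreement to be renegotiated with a fixed margin of gain. A group that walks away inflicts an aggregate shock on itself, because it loses the net trades of those it leaves behind. If such shocks are hard to absorb, the threat to leave could be empty.

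The theory of the core points the same way. Debreu and Scarf (1963) and Aumann (1964) hold the number of commodities fixed. The standard bound for finite economies, due to Anderson (1978), has order $d/n$. With infinitely many commodities, core equivalence is tied to having "many more agents than commodities" (Rustichini and Yannelis, 1991; Tourky and Yannelis, 2001). Anderson and Zame (1997) show that core convergence can fail for large finite economies in infinite-dimensional spaces. They trace the failure to a lack of compactness, and prove positive results under further assumptions. Barman and Echenique (2023) obtain agent-by-agent guarantees for smooth replica economies, with a required size that is polynomial in the numbers of goods and types.

In risk sharing, however, states are far more numerous than agents. One hundred binary risk factors produce $d=2^{100}$ states, and Anderson's bound then says nothing about any human population. Suppose that nobody owns or consumes more than three times the average in any state. Our bound says that, with one hundred million agents, every core allocation has a competitive gap below 6.5% of aggregate wealth. This holds for all convex preferences, however kinked or heterogeneous.

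We have three main findings.

The first (Theorem 1) is the bound of order $(\log d/n)^{1/3}$. It allows for aggregate risk and for transaction costs.

The second (Theorem 2) gives the exact order of the worst-case gap for all $n$ and $d$. The logarithm and the exponent $1/3$ are both optimal when $d\ge n$. When states are few, Anderson's $d/n$ improves to $d^{3/4}/n$, which is again optimal.

The third (Theorems 3 and 4) covers economies with exponentially many states, such as those with individual risks. Here the number of states is replaced by a measure of how much the agents' priors disagree about who will be rich. Under full insurance, the vanishing of this measure is necessary and sufficient for Edgeworth's conjecture.

The upper bounds rest on one construction. The coalition that blocks a non-competitive contract consists of almost everybody. It excludes a small sample of the agents who are overpaid. Convexity and limited liability make the loss of their trading opportunities a second-order cost, and concentration of measure *across agents* controls the sampling error in all states at once.

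## 2 The Model

### 2.1 Notations and Conventions

The set of states $S$ has $d$ elements, and $\Delta S$ is the set of probability vectors on $S$. We write $\mathbf 1$ for the vector of ones, $\mathbf 1_s$ for the indicator of state $s$, and $x\ll y$ if $x(s)<y(s)$ for every $s$. For a family $(x_i)$ of numbers or vectors, $x_T=\sum_{i\in T}x_i$. The symbols $\xi_1,\xi_2,\dots$ denote independent uniform random signs. Logarithms are natural, $n\wedge d=\min\{n,d\}$, and $c,C$ are positive universal constants that may change from line to line.

### 2.2 Preferences and Uncertainty

An *act* is a vector in $\mathbb R^d_+$, so agents have limited liability. A *preference* $\succeq$ is a complete, transitive, continuous relation on acts that is monotone: $g\ge f$ implies $g\succeq f$, and $g\gg f$ implies $g\succ f$. It is *convex* if its upper contour sets are convex. Risk-averse expected utility and the usual models of ambiguity aversion are convex.

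Our examples use the max-min preferences of Gilboa and Schmeidler (1989), with utility
$$u_\Pi(g)=\min_{\mu\in\Pi}\mu\cdot g$$
for a nonempty compact convex set of priors $\Pi\subseteq\Delta S$.

### 2.3 Exchange Economies

An economy has a set $I$ of $n\ge2$ agents, with preferences $\succeq_i$ and endowments $\omega_i\in\mathbb R^d_+$ such that $\omega_I\gg0$. It is *convex* if all preferences are convex. We measure consumption in each state in units of that state's per capita endowment, so that
$$\omega_I=n\mathbf 1 .$$
This choice of units affects neither monotonicity, convexity nor the core, and so it does not exclude aggregate risk.

An *allocation* is a profile of acts $f=(f_i)$ with $f_I=\omega_I$. When there is no aggregate uncertainty, $f$ gives *full insurance* if each $f_i$ is constant across states.

**Definition 1 ($\varepsilon$-core).** Let $0\le\varepsilon<1$. A nonempty coalition $T\subseteq I$ *$\varepsilon$-blocks* $f$ if there are acts $(g_i)_{i\in T}$ with $g_T=\omega_T$ and $(1-\varepsilon)g_i\succ_if_i$ for all $i\in T$. The *$\varepsilon$-core* consists of the allocations that no coalition $\varepsilon$-blocks. The *core* is the $0$-core.

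The margin $\varepsilon$ is the transaction cost used by Echenique and Pourbabaee (2024).

**Definition 2 (competitive gap).** For a price $p\in\Delta S$, let $e_i(p)=\inf\{p\cdot g: g\succeq_if_i\}$, and set
$$\Gamma(f,p)=\frac1n\sum_{i\in I}\big[p\cdot\omega_i-e_i(p)\big]^+,\qquad \Gamma(f)=\min_{p\in\Delta S}\Gamma(f,p).$$

The minimum exists by lower semicontinuity, and lies in $[0,1]$. The gap is the fraction of aggregate wealth that agents could save, without loss of utility, by trading at prices $p$. Since $e_i(p)\le p\cdot f_i$ and $f_I=\omega_I$,
$$\frac1n\sum_i|p\cdot(f_i-\omega_i)|\le2\Gamma(f,p),\qquad \frac1n\sum_i\big(p\cdot f_i-e_i(p)\big)\le\Gamma(f,p).$$
A small gap therefore means that budgets nearly balance and that agents nearly minimize expenditure. Up to a constant factor, this is Anderson's (1978) measure. His theorem gives
$$\Gamma(f)\le 2Kd/n \tag{2.1}$$
for every core allocation, provided that $\omega_i\le K\mathbf 1$ for all $i$.

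**Definition 3 (diffuse allocation).** Agent $i$ is *$K$-small* at $f$ if $\omega_i\le K\mathbf 1$ and $f_i\le K\mathbf 1$. The allocation is *$K$-diffuse* if every agent is $K$-small. Throughout, $K\ge1$.

In words, nobody owns or consumes more than a share $K/n$ of any state's resources. This is a finite counterpart of the physically thick markets of Ostroy and Zame (1994). It places no restriction on the acts that a blocking coalition may use.

**Remark 1.** If $\omega_i\le K\mathbf 1$ for all $i$, every full-insurance core allocation is $K$-diffuse. Indeed, if $f_j\gg K\mathbf 1$, then $\omega_{I\setminus\{j\}}\gg f_{I\setminus\{j\}}$, and $I\setminus\{j\}$ blocks.

## 3 Main Results

We state the results here, discuss their hypotheses in Section 4, and prove them in Sections 5 and 6.

### 3.1 Core Allocations and Prices

**Theorem 1.** *Let $f$ be a $K$-diffuse core allocation of a convex economy. Then*
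$$\Gamma(f)\le5\left(\frac{K\log 2d}{n}\right)^{1/3}.$$
*More generally, let $f$ be in the $\varepsilon$-core of a convex economy, and suppose that every agent outside a set $J$ is $K$-small, where $\omega_J\le\delta n\mathbf 1$. Then*
$$\Gamma(f)\le5\left(\frac{K\log 2d}{n}\right)^{1/3}+5\sqrt{\varepsilon+\delta}.$$

The theorem requires no replication, smoothness, or bound on marginal rates of substitution. Its second part shows that some agents may consume arbitrarily large shares, as long as together they own little.

### 3.2 The Optimal Rate

Let $\Gamma_K(n,d)$ be the supremum of $\Gamma(f)$ over all convex economies with $n$ agents and $d$ states, and all of their $K$-diffuse core allocations. Define
$$\Phi(n,d)=\min\left\{1,\ \frac{d^{3/4}}{n},\ \left(\frac{(n\wedge d)\,\log(2+d^5/n^4)}{n^2}\right)^{1/3}\right\}.$$

**Theorem 2.** *For all $n,d\ge6$ and $K\ge3$,*
$$c\,\Phi(n,d)\le\Gamma_K(n,d)\le CK\,\Phi(n,d).$$
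*The lower bound is attained with no aggregate uncertainty, max-min agents whose sets of priors intersect, and full insurance.*

For fixed $K$, there are four regimes.

| Number of states | Order of the worst-case gap |
|---|---|
| $d\le n^{4/5}$ | $d^{3/4}/n$ |
| $n^{4/5}\le d\le n$ | $\big(d\log(2+d^5/n^4)\big)^{1/3}/n^{2/3}$ |
| $n\le d\le e^n$ | $(\log d/n)^{1/3}$ |
| $d\ge e^n$ | $1$ |

**Corollary 1.** *Fix $K\ge3$, and let $d\ge6$ vary with $n\to\infty$. Then $\Gamma_K(n,d)\to0$ if and only if $\log d=o(n)$.*

### 3.3 Prior Beliefs and Competition

If each agent faces an individual risk, as in Malinvaud (1973), then $\log d$ is proportional to $n$. Corollary 1 shows that convexity and diffuseness are then insufficient. We now identify what else is needed.

Let $\Pi\subseteq\Delta S$ be nonempty, compact and convex. A preference *respects* $\Pi$ if $g\succeq h$ whenever $\mu\cdot g\ge\mu\cdot h$ for all $\mu\in\Pi$. Thus it extends the unanimity order of Bewley (2002). Every preference respects $\Delta S$, and $u_{\Pi'}$ respects $\Pi$ if $\Pi'\subseteq\Pi$.

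We use two measures of the size of $\Pi$:
$$\mathcal R=\frac1n\,\mathsf E\max_{\mu\in\Pi}\sum_{i\in I}\xi_i\,\mu\cdot(\omega_i-f_i),\qquad H=\min_{\pi\in\Delta S}\max_{\mu\in\Pi}\sum_s\mu(s)\log\frac{\mu(s)}{\pi(s)}.$$
The first is the Rademacher complexity of expected net trades. The second is the radius of $\Pi$ in relative entropy, and is at most $\log d$.

**Theorem 3.** *Let $f$ be a $K$-diffuse core allocation of a convex economy in which all preferences respect $\Pi$. Suppose that $\tau=\frac1n\sum_i\min_sf_i(s)$ is positive. Then*
$$\Gamma(f)\le\frac{16K}{\tau}\min\left\{\sqrt{\mathcal R}+n^{-1/3},\ \left(\frac{1+H}{n}\right)^{1/3}\right\}.$$

Now suppose that there is no aggregate uncertainty, and consider full-insurance allocations. Under standard conditions, these are exactly the efficient allocations when agents share a prior (Billot et al., 2000; Rigotti et al., 2008). Here $\tau=1$, and the complexity depends only on priors and endowments:
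$$\mathcal R=\mathcal R(\Pi,\omega):=\frac1n\,\mathsf E\max_{\mu\in\Pi}\sum_i\xi_i\,\mu\cdot\omega_i .$$
This number is small when two random halves of the population have nearly equal expected endowments under all priors simultaneously. That is a uniform law of large numbers.

**Theorem 4.** *Fix $K$. For a sequence $n\to\infty$, let $S_n$ be a finite state space, $\Pi_n\subseteq\Delta S_n$ a set of priors, and $\omega^n$ a profile of $n$ endowments with no aggregate uncertainty and $\omega^n_i\le K\mathbf 1$. The following are equivalent.*

1. *$\mathcal R(\Pi_n,\omega^n)\to0$.*
2. *The gap of full-insurance core allocations tends to zero, uniformly over profiles of convex preferences that respect $\Pi_n$.*
3. *The same holds uniformly over profiles in which all agents have one utility $u_{\Pi'}$, with $\Pi'\subseteq\Pi_n$.*

## 4 Discussion

### 4.1 On the Role of Convexity and Small Traders

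Anderson's bound (2.1) requires neither convexity nor a bound on consumption. Both are needed to improve on it.

**Proposition 1.** *Let $n,d\ge2$, let $k=\min\{d-1,\lfloor n/2\rfloor\}$, and let $\omega_i=\mathbf 1$ for all $i$.*

(a) *There are linear utilities and a core allocation $f$ with $\Gamma(f)\ge k/4n$.*

(b) *There are non-convex preferences for which the $1$-diffuse allocation $f=\omega$ is in the core and has $\Gamma(f)\ge k/4n$.*

In (a), each of $k$ agents is the only buyer in one state, in the spirit of the thin markets of Ostroy and Zame (1994) and Anderson and Zame (1997). Part (b) shows that convexity, which is dispensable when $d$ is fixed, is indispensable when $d$ is large.

Our lower bounds are worst-case statements, and those in Theorems 2 and 4 use kinked preferences. For regular smooth replica economies with $d$ fixed, the rate is $1/n$ (Debreu, 1975).

### 4.2 On the Magnitude of Transaction Costs

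With few states, Anderson's argument bounds the gap in the $\varepsilon$-core by $\varepsilon+O(Kd/n)$. With many states, transaction costs do more damage, and the square root in Theorem 1 cannot be avoided.

**Proposition 2.** *If $6\le n\le d$ and $0<\varepsilon\le1/16$, some convex economy has a $3$-diffuse allocation in its $\varepsilon$-core with $\Gamma(f)\ge\sqrt\varepsilon/48$.*

### 4.3 On the Size of the Set of Priors

Theorem 3 accommodates risk aversion. Consider an expected utility maximizer with belief $\mu\le M\pi$ and a concave utility index whose slopes lie in $[1,M']$. By the mean value inequality, this agent respects $\{\nu\in\Delta S:\nu\le MM'\pi\}$, a set with $H\le\log MM'$. A population of such agents obeys a bound of order $n^{-1/3}$ whatever the number of states.

For an example of Theorem 4, let $n$ be even and let a state specify which half of the agents have endowment $2$; the others have $0$. Let $\pi$ be uniform, and let $\Pi$ be the relative entropy ball of radius $r_n$ around $\pi$, as in Hansen and Sargent (2001). Then $\Pi$ contains $(1-\alpha)\pi+\alpha\Delta S$ for $\alpha=\min\{1,r_n/n\}$. The latter set has complexity
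$$\alpha\Big(1-\tfrac1n\mathsf E\big|\textstyle\sum_i\xi_i\big|\Big)\ge\alpha(1-n^{-1/2}).$$
By Theorems 3 and 4, the uniform core convergence of Theorem 4 holds exactly when $r_n=o(n)$.

Echenique and Pourbabaee (2024) measure sets of priors by volume. The example shows that a small volume does not ensure competition. For fixed $\alpha\in(0,1)$, the set $(1-\alpha)\pi+\alpha\Delta S$ has relative volume $\alpha^{d-1}$, yet its complexity stays bounded away from zero.

## 5 Methodology and Proofs

A gap of $\gamma$ means that a *fractional* coalition, in the sense of Aubin (1979), can block with $\gamma n$ to spare in every state. To make it an actual coalition, we first mix it with the grand coalition, giving it weight $t$. Vind (1972) used such a mixture to enlarge blocking coalitions in atomless economies. We then round the mixture at random, as in Raghavan and Thompson (1987).

The surplus becomes $t\gamma n$. Losing the trading opportunities of the excluded agents costs about $t^2n$, and the sampling error is about $\sqrt{tn\log d}$. Balancing these terms gives the exponent $1/3$.

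### 5.1 Fractional Coalitions

In this subsection the economy is convex. The first lemma is the separation argument of Debreu and Scarf (1963) and Anderson (1978).

**Lemma 1.** *If $\Gamma(f)>\gamma$, there are $\lambda\in[0,1]^I$ and acts $g_i\succeq_if_i$ such that*
$$\sum_i\lambda_i(g_i-\omega_i)\ll-\gamma n\mathbf 1,\tag{5.1}$$
*and at most $d$ of the $\lambda_i$ lie in $(0,1)$.*

*Proof.* The set $Z=\sum_i\{\lambda(g-\omega_i):\lambda\in[0,1],\ g\succeq_if_i\}$ is convex, and $\inf_{z\in Z}p\cdot z=-n\Gamma(f,p)$ for $p\in\Delta S$. If $Z$ missed $\{x:x\ll-\gamma n\mathbf 1\}$, separation would give $p\in\Delta S$ with $\Gamma(f,p)\le\gamma$. Hence (5.1) has a solution.

Now fix $g$, and replace $\lambda$ by a vertex of the polytope of weights in $[0,1]^I$ that give the same left side in (5.1). A vertex has at most $d$ fractional coordinates. ∎

Given $(\lambda,g)$ and $t\in(0,1]$, define
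$$h_i=(1-t\lambda_i)f_i+t\lambda_ig_i,\qquad q_i=t(1-\lambda_i),\qquad v_i=\omega_i-(1-t\lambda_i)f_i .$$
By convexity, $h_i\succeq_if_i$. The acts $g_i$ may be very large, but they do not enter the error terms in the next lemma.

**Lemma 2.** *Let $D\subseteq I$, $T=I\setminus D$, and $y=h_T-\omega_T$. Then*
$$y\le t\sum_i\lambda_i(g_i-f_i)+v_D,\tag{5.2}$$
*and the right side of (5.2) equals*
$$t\sum_i\lambda_i(g_i-\omega_i)+t^2\sum_i\lambda_i(1-\lambda_i)f_i+\sum_i\big(1_D(i)-q_i\big)v_i.\tag{5.3}$$
*If $y\ll-\varepsilon n\mathbf 1$, then $T$ $\varepsilon$-blocks $f$.*

*Proof.* We have $h_i-\omega_i=t\lambda_ig_i-v_i$ and $v_I=t\sum_i\lambda_if_i$. Sum over $T$, and use $g_i\ge0$ for $i\in D$, to obtain (5.2). Since $f_I=\omega_I$,
$$\sum_iq_iv_i=t\sum_i\lambda_i(f_i-\omega_i)+t^2\sum_i\lambda_i(1-\lambda_i)f_i,$$
which gives (5.3).

If $y\ll-\varepsilon n\mathbf 1$, then $T\ne\emptyset$ and $h_T\ll(1-\varepsilon)\omega_T$. Sharing the surplus equally makes every member of $T$ strictly better off after the transaction cost. ∎

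Suppose that each $i$ is placed in $D$ independently with probability $q_i\le t$. The inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives
$$\mathsf E\exp\Big(\theta\sum_i(1_D(i)-q_i)b_i\Big)\le\exp\Big(t\theta^2\sum_ib_i^2\Big)\quad\text{if all }|\theta b_i|\le1.\tag{5.4}$$

### 5.2 Proof of Theorem 1

Let $L=\log2d$ and $t=(KL/n)^{1/3}+\sqrt{\varepsilon+\delta}$. Suppose that $\Gamma(f)>5t$, so that $t<1$, and take $(\lambda,g)$ from Lemma 1 with $\gamma=5t$.

Let $D$ contain $J$, and contain each $i\notin J$ independently with probability $q_i$. Put $W=\sum_{i\notin J}(1_D(i)-q_i)v_i$. For $i\notin J$ we have $|v_i(s)|\le K$. Also $\sum_i|v_i(s)|\le2n$, so $\sum_{i\notin J}v_i(s)^2\le2Kn$. By (5.4) with $\theta=t/K$ and Markov's inequality,
$$\mathsf P\big(W(s)\ge2t^2n+KL/t\big)\le e^{-L}=\frac1{2d}.$$
Since $KL/t\le t^2n$, some realization satisfies $W\le3t^2n\mathbf 1$.

The agents in $J$ contribute $\sum_{i\in J}(1-q_i)v_i\le\omega_J\le\delta n\mathbf 1$ to the last term of (5.3). The middle term is at most $\frac14t^2n\mathbf 1$. As $\varepsilon+\delta\le t^2$,
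$$y\ll\big(-5t^2+\tfrac14t^2+3t^2+\delta\big)n\mathbf 1\le-\varepsilon n\mathbf 1 .$$
By Lemma 2, $f$ is $\varepsilon$-blocked, a contradiction. ∎

### 5.3 Discrepancy Inequalities

For the optimal rate we must choose $D$ better than at random. For $m>0$, let
$$\Psi(m)=\sqrt{m\log(1+d/m)}.$$
This function is increasing, is at most $\sqrt d$, and satisfies $\Psi(2^jm)\le2^{j/2}\Psi(m)$ for $j\ge0$.

We use the theorem of Spencer (1985); see also Gluskin (1989). It says that any $m$ vectors in $[-1,1]^d$ have a signed sum whose sup norm is at most $C\sqrt{m\log(2d/m)}$ if $m\le d$, and at most $C\sqrt d$ if $m\ge d$. In both cases the bound is at most $C\Psi(m)$.

The next lemma follows by the dyadic rounding method of Lovász, Spencer and Vesztergombi (1986).

**Lemma 3.** *Let $v_i\in[-K,K]^d$ and $q_i\in[0,1]$ for $i\in I$, with $q_I\le m$. There is $D\subseteq I$ such that*
$$\Big\|\sum_i(1_D(i)-q_i)v_i\Big\|_\infty\le CK\Psi(m).$$

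*Proof.* Round each $q_i$ down to a multiple of $2^{-N}$, with $N$ so large that the error is at most $K\Psi(m)$.

Suppose that the current weights are multiples of $2^{-j}$ in $[0,1]$ with sum at most $m$, where $j\ge1$. At most $2^jm$ of them are odd multiples. Apply Spencer's theorem to the corresponding vectors, and reverse all signs if necessary so that the signs have nonpositive sum. Move each of these weights by $2^{-j}$ in the direction of its sign.

The new weights are multiples of $2^{-j+1}$ in $[0,1]$ with sum at most $m$. The error added is at most $CK2^{-j}\Psi(2^jm)\le CK2^{-j/2}\Psi(m)$. Sum over $j=N,\dots,1$. ∎

The lower bound needs vectors on which every small set has a large sum. The following lemma is proved in Section 6.1.

**Lemma 4.** *There is a universal $c_0\in(0,1/8]$ with the following property. Let $\ell$ and $k\le N$ be positive integers, and let $\eta>0$ satisfy*
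$$\eta\ell\le c_0,\qquad\frac{\eta^3k}{\ell}\le c_0\log\frac{N}{\eta k\ell}.\tag{5.5}$$
*Then there is a set $X$ of at most $N$ vectors in $[-2,2]^{k\ell}$, each with coordinates summing to zero, such that for every set $E$ of at most $3\eta k\ell$ coordinates, some $x\in X$ has $x_E\ge16\eta|E|/\ell$.*

### 5.4 Proof of Theorem 2

#### The upper bound

Let $\gamma<\Gamma(f)$ and $t\in(0,1]$. Take $(\lambda,g)$ from Lemma 1. At most $n\wedge d$ weights are fractional, so the middle term of (5.3) is at most $Kt^2(n\wedge d)\mathbf 1$. Choose $D$ by Lemma 3 with $m=tn$. Since $f$ is in the core, the vector (5.3) is not strictly negative. Letting $\gamma\uparrow\Gamma(f)$, we get
$$n\Gamma(f)\le CK\Big(t(n\wedge d)+\frac{\Psi(tn)}{t}\Big).\tag{5.6}$$
The choice $t=d^{-1/4}$ gives $n\Gamma(f)\le CKd^{3/4}$. Also $\Gamma(f)\le1$.

For the remaining term of $\Phi$, put $w=d^5/n^4$, $L=\log(2+w)$, and $t=\big(nL/(n\wedge d)^2\big)^{1/3}$. That term equals $t(n\wedge d)/n$. If $t>1$, it exceeds one of the other two terms and there is nothing to prove.

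If $t\le1$, then $d/(tn)\le(2w)^{1/3}\le1+w$. Hence $\Psi(tn)/t\le\sqrt{nL/t}=t(n\wedge d)$, and (5.6) gives the claim.

#### The economy for the lower bound

Fix positive integers $k,\ell$ and a number $0<\eta\le1/8$. Let $X\subseteq[-2,2]^{k\ell}$ be a finite set of zero-sum vectors that contains $0$. Assume that
$$n\ge k(\ell+2),\qquad d\ge k+2|X|.$$

Divide the agents into groups $I_1,I_2,I_3$ of sizes $k,k,k\ell$, and a remainder $I_4$. Index the coordinates of vectors in $X$ by $I_3$. Divide the states into $S_0=\{s_j:j\in I_2\}$ and a remainder $S_1$. Give each state in $S_1$ a label $(x,\zeta)\in X\times\{-1,1\}$, using every label at least once. Endowments and consumption are as follows.

| Group | $\omega_i$ on $S_0$ | $\omega_i$ in a state labeled $(x,\zeta)$ | $f_i$ in every state |
|---|---|---|---|
| $I_1$ | $2$ | $0$ | $1-\eta$ |
| $I_2$ | $0$ | $2+\zeta/2$ | $1+\eta$ |
| $I_3$ | $1$ | $1+x_i/4-\zeta/(2\ell)$ | $1$ |
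| $I_4$ | $1$ | $1$ | $1$ |

All entries lie in $[0,3]$, and $\omega_I=f_I=n\mathbf 1$. Agent $j\in I_2$ has max-min preferences with priors
$$\Pi_j=\{\mu\in\Delta S:k\mu(s_j)\ge\mu(S_1)\}.$$
Every other agent has max-min preferences with priors $\Delta S$. These sets intersect.

#### The gap is at least $k\eta/2n$

For $j\in I_2$, the act $(1+\eta)(\mathbf 1_{S_0}+k\mathbf 1_{s_j})$ has utility at least $1+\eta$. Fix $p\in\Delta S$ and write $b=p(S_0)$. Using either these acts or the acts $f_j$,
$$\sum_{j\in I_2}e_j(p)\le k(1+\eta)\min\{1,2b\}.$$
For all other agents use $e_i(p)\le p\cdot f_i$.

Weight the terms $p\cdot\omega_i-e_i(p)$ by $1$ on $I_1$, by $1/2$ on $I_2\cup I_3$, and by $0$ on $I_4$. The labels cancel, and
$$n\Gamma(f,p)\ge k(2b-1+\eta)+k(1-b)-k(1+\eta)\min\{\tfrac12,b\}\ge\frac{k\eta}{2}.\tag{5.7}$$
The last inequality holds on each of the ranges $b\le1/2$ and $b\ge1/2$.

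#### The allocation is in the core

Suppose now that $X$ contains a set with the property in Lemma 4. Fix a coalition $T$, let $D=I\setminus T$, and let $t_m=|D\cap I_m|/|I_m|$ for $m=1,2,3$.

Choose a state $s\in S_1$ with label $(x,\zeta)$, and choose $B$ to be either $I_2$ or $T\cap I_2$. Set
$$p=\mathbf 1_s+\frac1k\sum_{j\in B}\mathbf 1_{s_j},\qquad\beta=\frac{|B|}{k}.$$
The normalized vector $p/(1+\beta)$ is a prior of every member of $T$. If $T$ blocks, we must therefore have $p\cdot\omega_T>p\cdot f_T$, or equivalently $p\cdot(\omega_D-f_D)<0$. From the table,
$$p\cdot(\omega_D-f_D)=k(t_2-t_1)\big[1-\beta-\eta(1+\beta)\big]+\frac k2\zeta(t_2-t_3)+\frac14x_{D\cap I_3}.\tag{5.8}$$

We choose $p$ to make (5.8) nonnegative. Always take $\zeta$ so that the middle term is $\frac k2|t_2-t_3|$, and take $x=0$ unless stated otherwise.

- If $t_2\le t_1$, take $\beta=1$. The first term is $2\eta k(t_1-t_2)\ge0$.
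- If $t_2>t_1$ and $t_2\ge2\eta$, take $\beta=1-t_2$. The bracket is $t_2-\eta(2-t_2)\ge0$.
- If $t_1<t_2<2\eta$, take $\beta=1$. The first term is at least $-2\eta kt_2$.
  - If $|t_2-t_3|\ge t_2/2$, the middle term is at least $kt_2/4\ge2\eta kt_2$.
  - Otherwise $t_2/2<t_3<3\eta$. Lemma 4 provides $x$ with $x_{D\cap I_3}\ge16\eta kt_3\ge8\eta kt_2$, so the last term is at least $2\eta kt_2$.

Thus no coalition blocks $f$.

#### The choice of parameters

Let $k=\lfloor(n\wedge d)/6\rfloor\ge(n\wedge d)/12$ and $N=\lfloor d/6\rfloor\ge d/12$. Then $k+2(N+1)\le d$, so there are enough states for the set from Lemma 4 together with $0$. Let $c_1\le1/4$ be a sufficiently small universal constant.

*Case $d\ge n$.* Take $\ell=1$ and $\eta=c_1\min\{1,(\log d/n)^{1/3}\}$. Then $k(\ell+2)\le n$ and $\eta^3k\le c_1^3\log d$. Using $n\le d$ and $\log d\le\sqrt d$,
$$\frac N{\eta k}\ge\frac d{2\eta n}\ge\frac{d^{1/3}}{2c_1(\log d)^{1/3}}\ge d^{1/6}.$$
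So (5.5) holds, and (5.7) gives $\Gamma(f)\ge\eta/24\ge c\,\Phi(n,d)$.

*Case $d<n$.* Here $N=k$. Put
$$n'=\min\{n,d^{5/4}\},\qquad w=d^5/n'^4\ge1,\qquad L=\log(2+w)\le2\sqrt w,$$
and take $\ell=\lfloor n'/d\rfloor$ and $\eta=c_1(n'L/d^2)^{1/3}$. Then $k(\ell+2)\le3k\ell\le n$. Since $n'/2d\le\ell\le n'/d$,
$$\eta\ell\le c_1(L/w)^{1/3}\le2c_1w^{-1/6},\qquad\frac{\eta^3k}{\ell}\le c_1^3L,\qquad\log\frac1{\eta\ell}\ge\frac16\log(3w)\ge\frac L6 .$$
So (5.5) holds, and (5.7) gives $n\Gamma(f)\ge c\,(n'dL)^{1/3}$. If $n'=n$, this is a constant times the third term of $n\Phi$. If $n'=d^{5/4}$, it is at least $c\,d^{3/4}$. ∎

### 5.5 Proof of the Results in Section 3.3

#### Proof of Theorem 3

Let $t$ be either of the two numbers in the minimum. We may assume that $t<\tau/16K$, as otherwise the bound is at least one. Note that $\tau\le1$.

Suppose that $\Gamma(f)>16Kt$, and take $(\lambda,g)$ from Lemma 1 with $\gamma=16Kt$. Put each $i$ in $D$ independently with probability $q_i$. Let $z_i=\omega_i-f_i$ and $W=\sum_i(1_D(i)-q_i)z_i$. We claim that, with probability at least $1/2$,
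$$\max_{\mu\in\Pi}\mu\cdot W\le6Kt^2n.\tag{5.9}$$

First let $t=\sqrt{\mathcal R}+n^{-1/3}$. Fix $\mu_0\in\Pi$, and let $D'$ be an independent copy of $D$. By symmetrization and Jensen's inequality,
$$\mathsf E\max_{\mu\in\Pi}(\mu-\mu_0)\cdot W\le\mathsf E\max_{\mu\in\Pi}\sum_i\xi_i\,|1_D(i)-1_{D'}(i)|\,(\mu-\mu_0)\cdot z_i\le n\mathcal R .$$
The maximum on the left is nonnegative. The variable $\mu_0\cdot W$ has mean zero and variance at most $K^2tn$. By the inequalities of Markov and Chebyshev, with probability at least $1/2$ the left side of (5.9) is at most
$$4n\mathcal R+2K\sqrt{tn}\le6Kt^2n .$$

Next let $t=((1+H)/n)^{1/3}$, and let $\pi$ attain the minimum defining $H$. Apply (5.4) with $\theta=t/K$. With probability at least $1/2$, we have $\sum_s\pi(s)e^{\theta W(s)}\le2e^{t^3n}$. The Donsker–Varadhan inequality then gives, for every $\mu\in\Pi$,
$$\theta\,\mu\cdot W\le H+\log\sum_s\pi(s)e^{\theta W(s)}\le2t^3n .$$
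This proves the claim.

Also $|D|\le4tn$ with probability at least $3/4$. Fix a realization with both properties. Since $v_i=z_i+t\lambda_if_i$, expression (5.3) equals
$$t\sum_i\lambda_i(g_i-\omega_i)+t\sum_{i\in D}\lambda_if_i+W .$$
Hence $\mu\cdot y\le(-16+4+6)Kt^2n$ for every $\mu\in\Pi$. The vector $y'=y+t^2n\mathbf 1$ therefore satisfies $\mu\cdot y'<0$ on $\Pi$.

It remains to subtract $y'$ from the coalition's consumption without making any act negative. By (5.1), $\sum_i\lambda_ig_i\le n\mathbf 1$. So (5.2) gives $y\le(tn+K|D|)\mathbf 1$, and
$$y'\le6Ktn\mathbf 1\le\tfrac38\tau n\mathbf 1 .$$
Let $a_i=\min_sf_i(s)$. Then $a_T\ge\tau n-K|D|\ge\frac34\tau n$, so $y'\le(1-t)a_T\mathbf 1$. Because $h_i\ge(1-t)a_i\mathbf 1$, the vectors
$$h_i'=h_i-\frac{a_i}{a_T}\,y',\qquad i\in T,$$
are nonnegative. Since preferences respect $\Pi$, we have $h_i'\succeq_ih_i\succeq_if_i$. Finally, $h'_T=\omega_T-t^2n\mathbf 1\ll\omega_T$. So $T$ blocks $f$, a contradiction. ∎

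#### Proof of Theorem 4

Theorem 3 and Remark 1 show that statement 1 implies statement 2, which implies statement 3.

For the remaining implication, suppose that $\mathcal R(\Pi,\omega)\ge\rho>0$ and that $n$ is large in terms of $\rho$ and $K$. We find $\Pi'\subseteq\Pi$ and a full-insurance core allocation whose gap is bounded below in terms of $\rho$ and $K$ alone.

On $\mathbb R^I$, use the inner product $\langle x,x'\rangle=\frac1n\sum_ix_ix_i'$ and its norm $|\cdot|$. Let $x(\mu)=(\mu\cdot\omega_i)_{i\in I}$ and $Q=x(\Pi)$. The set $Q\subseteq[0,K]^I$ is compact and convex, and $x_I=n$ for all $x\in Q$. In particular $\rho\le K$.

*Step 1: $Q$ contains many separated points.* Let $X$ be a maximal subset of $Q$ with pairwise distances at least $\rho/2$. The standard bound for the maximum of finitely many sub-Gaussian variables gives
$$\rho\le\frac\rho2+K\sqrt{\frac{2\log|X|}{n}},$$
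so $\log|X|\ge\rho^2n/8K^2$.

Let $\theta=\rho/8K$ and $N=\lceil24K^2/\rho^2\rceil$. To each sequence $x^0,\dots,x^{N-1}$ in $X$, associate the point $\sum_j\theta^jx^j/\sum_j\theta^j$ of $Q$. If two sequences first differ at $j$, their points are at distance at least
$$\tfrac12\big(\theta^j\rho/2-2K\theta^{j+1}\big)=\theta^j\rho/8 .$$
With $\eta=\theta^N\rho/16$, the set $Q$ thus contains at least $e^{3n}\ge16^n$ points with pairwise distances at least $2\eta$.

*Step 2: so does a symmetric subset.* We use the averaging argument of Stein (1956). Let $m\le n$ be the dimension of $Q$, and measure volume in its affine hull. By Fubini's theorem,
$$\int_Q\mathsf{Vol}\big(Q\cap(2a-Q)\big)\,da=\int_Q\mathsf{Vol}\big(\tfrac12(x+Q)\big)\,dx=2^{-m}\mathsf{Vol}(Q)^2 .$$
So for some $a\in Q$, the symmetric convex set $Q_0=(Q-a)\cap(a-Q)$ has volume at least $2^{-m}\mathsf{Vol}(Q)$.

Translates $x+Q_0$ with $x\in Q$ lie in $2Q-a$, so at most $4^m$ of them can be pairwise disjoint. Taking a maximal disjoint family shows that $Q$ is covered by $4^n$ translates of $2Q_0$. By Step 1, $Q_0$ contains $4^n$ points with pairwise distances at least $\eta$.

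The squared norms of these points lie in $[0,K^2]$. Once $2^n\ge2K^2/\eta^2+1$, there is a set $V$ of $2^n$ of them whose squared norms differ by at most $\eta^2/2$.

*Step 3: there are more candidate economies than coalitions.* For $v\in V$, define the compact convex set
$$\Pi_v=\{\mu\in\Pi:\langle v,x(\mu)-a\rangle\ge\eta^2/8\}.$$
For distinct $v,v'\in V$, the point $w=(v-v')/2$ belongs to $Q_0$, and
$$\langle v,w\rangle=\tfrac14\big(|v-v'|^2+|v|^2-|v'|^2\big)\ge\eta^2/8 .$$
Likewise $\langle v',-w\rangle\ge\eta^2/8$. Hence $a+w\in x(\Pi_v)$ and $a-w\in x(\Pi_{v'})$. In particular, every $\Pi_v$ is nonempty.

Let $f_i=a_i\mathbf 1$. If a coalition $T$ blocks $f$ when all agents have utility $u_{\Pi_v}$, then $x_T>a_T$ for every $x\in x(\Pi_v)$. A coalition that blocked for both $v$ and $v'$ would therefore have $w_T>0$ and $-w_T>0$, which is impossible. There are only $2^n-1$ coalitions. So for some $v\in V$, the allocation $f$ is in the core.

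*Step 4: the gap is large.* For this $v$, let $\lambda_i=(3K+v_i)/4K\in[\frac12,1]$ and $\kappa=\eta^2/32K$. Put
$$G=\sum_i\lambda_i\omega_i\ge\frac n2\mathbf 1,\qquad A=\sum_i\lambda_ia_i\le n .$$
Since $x(\mu)_I=a_I$, every $\mu\in\Pi_v$ satisfies
$$\mu\cdot G-A=\frac n{4K}\langle v,x(\mu)-a\rangle\ge\kappa n .$$
Thus the act $g_i=a_iG/(A+\kappa n)$ has utility at least $a_i$. For every $p\in\Delta S$,
$$\Gamma(f,p)\ge\frac1n\sum_i\lambda_i\,p\cdot(\omega_i-g_i)=\frac{\kappa\,p\cdot G}{A+\kappa n}\ge\frac{\kappa}{2(1+\kappa)} .$$
The right side depends only on $\rho$ and $K$. ∎

## 6 Remaining Proofs

### 6.1 Proof of Lemma 4

Let $M=3\eta k\ell$ and $w=N/M$. If $M<1$, take $X=\{0\}$. Otherwise, note that for small $c_0$ we have $M\le k/2$ and $w\ge1/(3c_0)$.

Divide the coordinates into $k$ types of $\ell$ coordinates each. Draw a vector $x$ by giving every coordinate of type $j$ the value $\xi_j-\frac1k\sum_{j'}\xi_{j'}$. This vector lies in $[-2,2]^{k\ell}$ and sums to zero.

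Fix a nonempty set $E$ of size $m\le M$, with $m_j$ coordinates of type $j$. Then
$$x_E=\sum_j\alpha_j\xi_j,\qquad\alpha_j=m_j-m/k,$$
and $\alpha_j\ge m_j/2$ whenever $m_j\ge1$. We bound the upper tail from below by splitting the sum into blocks, as in Montgomery-Smith (1990).

Let $b=2^{-13}(\ell/\eta)^2$, which is at least $1$ for small $c_0$. Call $m_j$ the weight of type $j$. Each type of weight at least $b$ forms a block by itself. Pack the other types of positive weight greedily into blocks of total weight in $[b,2b)$, with at most one lighter block left over. There are at most $M/b+1$ blocks. A block of total weight $u$ satisfies
$$\Big(\sum_{j\text{ in the block}}\alpha_j^2\Big)^{1/2}\ge\frac{u}{2\sqrt{2b}} .$$

A sum $Y$ of independent weighted signs has $\mathsf EY^4\le3(\mathsf EY^2)^2$. By the Paley–Zygmund inequality and symmetry,
$$\mathsf P\Big(Y\ge\tfrac12\sqrt{\mathsf EY^2}\Big)\ge\frac3{32}>e^{-3}.$$
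The types of weight zero contribute a nonnegative amount with probability at least $1/2$. By independence, with probability at least $\frac12e^{-3(M/b+1)}$,
$$x_E\ge\frac{m}{4\sqrt{2b}}=\frac{16\eta m}{\ell}.$$

By (5.5), and for small $c_0$,
$$\frac{3M}{b}=9\cdot2^{13}\,\frac{\eta^3k}{\ell}\le9\cdot2^{13}c_0\log(3w)\le\frac12\log w .$$
The success probability is therefore at least $w^{-1/2}/41$.

Now draw $N$ such vectors independently. The sum $x_E$ depends only on the counts $(m_j)$, and the number of possible count vectors is at most $\binom{k+\lfloor M\rfloor}{\lfloor M\rfloor}\le(2ew)^M$. The probability that all $N$ draws fail for some $E$ is at most
$$\exp\big(M[\log(2ew)-\sqrt w/41]\big).$$
This is less than one when $c_0$ is small, because $w\ge1/(3c_0)$. ∎

### 6.2 Proof of Proposition 1

Number the states $0,\dots,d-1$, and let $B=\{1,\dots,k\}$ be a set of agents. Agents outside $B$ have utility $g(0)$.

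For (a), agent $j\in B$ has utility $g(0)+g(j)/n$. Let $f$ give all resources in state $j$ to agent $j$, for each $j\in B$, and divide the other states equally. The total utility that a coalition $T$ can obtain is at most $|T|+|T\cap B|\,|T|/n$. Its total utility at $f$ is $|T|+|T\cap B|$. So $f$ is in the core.

For (b), agent $j\in B$ has utility $\max\{g(0),g(j)/2n\}$, and $f=\omega$. Feasibility forces $g(j)\le n$. Every member of a blocking coalition would then need more than one unit in state $0$, which is impossible.

In both cases $e_j(p)\le2np(j)$ for $j\in B$, and $e_i(p)\le p(0)$ for $i\notin B$. Since $n-k\ge n/2$,
$$n\Gamma(f,p)\ge(n-k)\big(1-p(0)\big)+\frac14\sum_{j\in B}\big(1-2np(j)\big)\ge\frac k4 .\qquad∎$$

### 6.3 Proof of Proposition 2

Use the economy of Section 5.4 with $k=\lfloor n/6\rfloor$, $\ell=1$, $X=\{0\}$ and $\eta=\sqrt\varepsilon/2$. By (5.7), $\Gamma(f)\ge\sqrt\varepsilon/48$.

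If $T$ $\varepsilon$-blocks $f$, each price considered in (5.8) satisfies $p\cdot(\omega_T-f_T)>\varepsilon\,p\cdot\omega_T$. In the first two cases following (5.8), the left side is nonpositive. In the third, it is at most $2\eta kt_2\le\varepsilon k$, while $p\cdot\omega_T\ge2k(1-t_1)\ge k$. So no coalition $\varepsilon$-blocks $f$. ∎
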